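# Right Keys of Random Tableaux, with an Application to the Size of Demazure Modules

Claude

*Autonomous unpublished manuscript*

## Abstract

A semistandard tableau contributes to a Demazure character exactly when its right key is small enough. We determine the right key of a uniformly random tableau of arbitrary shape $\lambda$ with entries at most $n$. It concentrates around an explicit profile. When $\lambda$ has distinct parts the error is $O(n^{1/3}\log^{2/3}n)$, and the exponent $1/3$ is optimal. This gives a sharp threshold in Bruhat order, separating the Demazure modules that fill almost all of the irreducible module from those that fill almost none of it. We also find the limit of the profile for every limiting shape. For the staircase shape, the right key converges to a permuton whose support is bounded by two cycloid arcs.

# Introduction

Lascoux and Schützenberger [LS] showed that the dimension of the Demazure module for $\lambda$ and $w$ is the size of the set $\mathcal D_\lambda(w)$ of tableaux whose right key is at most the key of $w$. Willis [Wi] described this set directly. For the staircase shape he proved that it is a convex polytope exactly when $w$ avoids 312. Here we ask, for all $\lambda$ and $w$, how much of the set of all tableaux it occupies. Answering this requires knowing the right key of a typical tableau.

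There are three chapters. Chapter 1 fixes notation and lists the results that we quote.

Chapter 2 shows that the right key of $T$ controls how $T$ grows when a column is inserted into it. Let $r_T(k,c)$ count the entries larger than $n-c$ in a column of length $k$ of the right key. We are led to compare it with

$$\rho_\lambda(k,c)=\min_{0\le\beta\le1}\big(\psi_k(\beta)+\beta c\big),$$

where $\psi_k$ is an explicit polynomial obtained from Weyl's dimension formula.

Chapter 3 contains the main results. Theorem 3.4.1 says that for uniformly random $T$ of any shape with distinct parts, and any $L\ge1$,

$$\mathbb P\Big(\max_{k,c}|r_T(k,c)-\rho_\lambda(k,c)|>150\,n^{1/3}L^{2/3}\Big)\le n^4e^{-L}.$$

For arbitrary shapes the same bound holds with $n^{1/2}$ in place of $n^{1/3}$. Corollary 3.4.2 is the resulting threshold for Demazure modules. Theorem 3.5.1 shows that fluctuations of order $n^{1/3}$ do occur. Theorem 3.6.1 gives the limit shape, and Theorem 3.7.1 evaluates it for the staircase. Earlier work is discussed in Section 3.8.

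# Chapter 1. Background

## 1.1 Introduction

Fix $n\ge2$ and set $[n]=\{1,\dots,n\}$. The combinatorial facts below are in Chapters 1–3 and Appendix A.5 of [Fu], unless another source is named.

## 1.2 Tableaux and Row Insertion

An *$n$-partition* is an integer sequence $\lambda_1\ge\dots\ge\lambda_n\ge0$. It is *strict* if these $n$ parts are distinct. Put $\lambda_{n+1}=0$, and call $k\in[n]$ a *column length* if $\lambda_k>\lambda_{k+1}$. Let $\mathcal T_\lambda$ be the set of semistandard tableaux of shape $\lambda$ with entries in $[n]$. Set

$$\ell_i=\lambda_i+n-i,\qquad \Delta(\ell)=\prod_{i<j}(\ell_i-\ell_j).$$

Weyl's dimension formula states that $|\mathcal T_\lambda|=\Delta(\ell)/\Delta(n-1,\dots,1,0)$.

For $C\subseteq[n]$, let $T\cdot C$ be the result of row inserting the elements of $C$ into $T$ in decreasing order. The *Pieri bijection* is the map $(T,C)\mapsto T\cdot C$. It goes from $\mathcal T_\lambda\times2^{[n]}$ onto the disjoint union of the sets $\mathcal T_{\lambda+\xi}$, where $\xi\in\{0,1\}^n$ and $\lambda+\xi$ is a partition.

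For $0\le c\le n$, let $d_c(T)$ be the greatest length of a strictly decreasing subword of the row word of $T$ that uses only letters larger than $n-c$. This number depends only on the Knuth class of the word, because deleting the small letters respects Knuth equivalence. The number of rows of a tableau $T$ is $d_n(T)$.

## 1.3 Right Keys and Demazure Tableaux

Let $T\in\mathcal T_\lambda$ and let $k$ be a column length. Take a skew diagram whose column lengths are a rearrangement of those of $\lambda$, with last column of length $k$. It has a unique filling that rectifies to $T$. The last column of this filling depends only on $T$ and $k$, and it is the column of length $k$ of the *right key* $R(T)$. Deleting the first column of $T$ deletes the first column of $R(T)$ [Wi, Lemma 2.5.1].

For $w\in S_n$, let $Y_\lambda(w)$ be the tableau of shape $\lambda$ whose columns of length $k$ contain $w(1),\dots,w(k)$. Put

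$$\mathcal D_\lambda(w)=\{T\in\mathcal T_\lambda: R(T)\le Y_\lambda(w)\text{ entrywise}\}.$$

Then $|\mathcal D_\lambda(w)|$ is the dimension of the Demazure module $V_w(\lambda)$ inside the irreducible module $V(\lambda)$; see [LS] and [RS, Theorem 1].

The *path* of a set $C\subseteq[n]$ is

$$S_C(c)=|\{x\in C:x>n-c\}|,\qquad 0\le c\le n.$$

Let $r_T(k,\cdot)$ be the path of the column of length $k$ of $R(T)$. Let $r_w(k,\cdot)$ be the path of $\{w(1),\dots,w(k)\}$. Comparing two columns entrywise is the same as comparing their paths. Hence

$$T\in\mathcal D_\lambda(w)\iff r_T(k,c)\le r_w(k,c)\ \text{ for all column lengths }k\text{ and all }c.\tag{1.1}$$

## 1.4 Three Probability Inequalities

*FKG inequality* [FKG]. Suppose a probability measure $p$ on a finite distributive lattice satisfies $p(x\vee y)p(x\wedge y)\ge p(x)p(y)$. Then any two increasing functions have nonnegative covariance.

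*Bernstein's inequality.* Let $X$ be a sum of independent $\{0,1\}$-valued variables, with $\operatorname{Var}X\le V$. Then each of $\pm(X-\mathbb EX)$ exceeds $\sqrt{2VL}+L$ with probability at most $e^{-L}$.

*Hoeffding's inequality* [Ho]. Mark $q$ of $N$ positions uniformly at random, where $0<q<N$. Let $X$ count the marks in a fixed set of positions. Then each of $\pm(X-\mathbb EX)$ exceeds $t\ge0$ with probability at most $\exp(-2t^2/\min(q,N-q))$.

# Chapter 2. Detecting the Right Key by Inserting a Column

## 2.1 Introduction

Fix $\lambda$ and a column length $k$. Write $T^{(k)}$ for the top $k$ rows of $T$. We first express the growth of these rows under insertion in terms of the right key. When the tableau and the inserted column are random, the law of the growth is also given by Weyl's formula. Comparing the two descriptions will give our information about the key.

## 2.2 Decreasing Subwords

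The first lemma is a form of the description of right keys given by Lapointe and Pena [LP]. We include a short proof.

**Lemma 2.2.1.** *For $T\in\mathcal T_\lambda$ we have $r_T(k,c)=d_c(T^{(k)})$.*

*Proof.* Deleting the first $\lambda_{k+1}$ columns from $T$ and from $T^{(k)}$ gives the same tableau, and it still has a column of length $k$. So $R(T)$ and $R(T^{(k)})$ have the same column of length $k$. We may therefore assume that $T$ has exactly $k$ rows.

Rotate the diagram of $\lambda$ by a half turn, and let $V$ be its filling that rectifies to $T$. Every row of $V$ ends in the last column, which is the column of length $k$ of $R(T)$. Thus exactly $r_T(k,c)$ rows of $V$ contain a letter larger than $n-c$. A strictly decreasing subword meets each row at most once, and the last column supplies one that meets all of these rows. Hence $r_T(k,c)=d_c(V)=d_c(T)$. ∎

**Lemma 2.2.2.** *For any tableau $U$ and any $C\subseteq[n]$,*

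$$d_c(U\cdot C)=\max_{0\le b\le c}\big(d_b(U)+S_C(c)-S_C(b)\big).$$

*Proof.* Use the row word of $U$ followed by the decreasing word of $C$. A strictly decreasing subword in the letters larger than $n-c$ splits at some threshold $b\le c$. It takes letters larger than $n-b$ from $U$, and then letters in $(n-c,n-b]$ from $C$. Every such choice is allowed. ∎

## 2.3 Inserting a Column

Let $H=H(T,C)$ be the number of rows among the top $k$ that have the same length in $T\cdot C$ as in $T$.

**Proposition 2.3.1.** $\displaystyle H=\max_{0\le c\le n}\big(r_T(k,c)-S_C(c)\big)$.

*Proof.* The top $k$ rows change in the same way whether $C$ is inserted into $T$ or into $T^{(k)}$. Let $d$ be the number of rows of $T^{(k)}\cdot C$. The $|C|$ new boxes lie in distinct rows, so $d-k$ of them lie below row $k$. Thus $k-H=|C|-(d-k)$, that is, $H=d-|C|$. Now apply Lemma 2.2.2 with $c=n$, and then Lemma 2.2.1. ∎

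## 2.4 Removing a Column

For a $k$-subset $A\subseteq[n]$, let $N(A)$ be the number of $T\in\mathcal T_\lambda$ with $r_T(k,\cdot)=S_A$.

**Proposition 2.4.1.** *If $S_A\le S_{A'}$ pointwise, then $N(A)\le N(A')$.*

*Proof.* Let $\lambda^-$ be the partition obtained by subtracting $1$ from the first $k$ parts of $\lambda$. By the Pieri bijection, each $T\in\mathcal T_\lambda$ is uniquely $U\cdot C$ with $U\in\mathcal T_{\lambda^-}$ and $|C|=k$. Conversely, such a product has shape $\lambda$ exactly when $U^{(k)}\cdot C$ has at most $k$ rows. By Lemma 2.2.2, this means that

$$d_b(U^{(k)})\le S_C(b)\quad\text{for all }b.\tag{2.1}$$

In that case $T^{(k)}=U^{(k)}\cdot C$, and the two lemmas give $r_T(k,\cdot)=S_C$. So $N(A)$ counts the $U$ that satisfy (2.1) with $C=A$. This number increases with $S_A$. ∎

From now on $T$ is uniformly random in $\mathcal T_\lambda$, and $r(c)=r_T(k,c)$.

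**Corollary 2.4.2.** *Fix $c_-<c_+$, and condition on the values $r(c)$ for $c\le c_-$ and $c\ge c_+$. The conditional mean of any increasing function of the path $r$ is at least its mean for the uniformly random path with steps $0$ and $1$ that takes those values.*

*Proof.* These paths form a distributive lattice. The conditional law has an increasing density with respect to the uniform measure, so the FKG inequality for the uniform measure applies. ∎

## 2.5 The Growth Vector and the Profile

Let $C$ be independent of $T$, and let it contain each letter independently with probability $\beta$. Write the shape of $T\cdot C$ as $\lambda+\xi$. The Pieri bijection and Weyl's formula give

$$\mathbb P(\xi)=\beta^{|\xi|}(1-\beta)^{n-|\xi|}\,\frac{\Delta(\ell+\xi)}{\Delta(\ell)},\qquad\xi\in\{0,1\}^n.\tag{2.2}$$

For every $0\le k\le n$, define a polynomial $\psi_k$ and the *profile* $\rho_\lambda$ by

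$$\psi_k(\beta)=\sum_{i\le k}\mathbb P(\xi_i=0),\qquad \rho_\lambda(k,c)=\min_{0\le\beta\le1}\big(\psi_k(\beta)+\beta c\big).\tag{2.3}$$

For our fixed $k$ we write $\psi$ and $\rho(c)$. Since $H=k-\xi_1-\dots-\xi_k$, we have $\psi(\beta)=\mathbb EH$.

We will often put $\beta=\beta_\theta=e^\theta/(1+e^\theta)$ with $\theta\in\mathbb R$, and write $\mathbb E_\theta$ for the corresponding mean. More generally, let $\mathbb E_{\theta',\theta}$ refer to the law of $\xi$ proportional to

$$\exp\Big(\theta'\sum_{i\le k}\xi_i+\theta\sum_{i>k}\xi_i\Big)\Delta(\ell+\xi).$$

Each factor of $\Delta(\ell+\xi)$ has the form $d+\xi_i-\xi_j$ with $d\ge1$, and $d^2\ge(d+1)(d-1)$. Hence all of these laws satisfy the FKG hypothesis.

In particular, under (2.2) the covariances of the $\xi_i$ are nonnegative. Their sum is $\operatorname{Var}|C|=n\beta(1-\beta)$. Also $\beta(1-\beta)\psi_k'(\beta)=-\operatorname{Cov}(\xi_1+\dots+\xi_k,|\xi|)$. Therefore

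$$\operatorname{Var}\Big(\sum_ia_i\xi_i\Big)\le\frac n4\max_ia_i^2,\qquad -n\le\psi_k'(\beta)\le0.\tag{2.4}$$

**Lemma 2.5.1.** *For $\delta>0$,*

$$\mathbb E_\theta e^{\delta H}\le\exp\int_{\theta-\delta}^{\theta}\psi(\beta_t)\,dt,\qquad \mathbb E_\theta e^{-\delta H}\le\exp\Big(-\int_\theta^{\theta+\delta}\psi(\beta_t)\,dt\Big).$$

*Proof.* The derivative of $\mathbb E_{\theta',\theta}H$ in $\theta$ is the covariance of $H$ with $\sum_{i>k}\xi_i$. It is at most $0$ by FKG. So for $t>0$,

$$\tfrac d{dt}\log\mathbb E_\theta e^{tH}=\mathbb E_{\theta-t,\theta}H\le\psi(\beta_{\theta-t}),\qquad \tfrac d{dt}\log\mathbb E_\theta e^{-tH}=-\mathbb E_{\theta+t,\theta}H\le-\psi(\beta_{\theta+t}).$$

Integrate over $0\le t\le\delta$. ∎

## 2.6 A Bound on Second Derivatives

Let $P_1,\dots,P_n$ be the polynomials of degree less than $n$ with $P_i(\ell_j)=\delta_{ij}$. In this basis, the shift $f(x)\mapsto f(x+1)$ has matrix $B$ with $B_{ji}=P_i(\ell_j+1)$. We have $B=e^D$, where $D$ is the nilpotent matrix of differentiation. Since $\det[P_i(\ell_j+\xi_j)]=\Delta(\ell+\xi)/\Delta(\ell)$, linearity in the rows gives

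$$\sum_\xi\frac{\Delta(\ell+\xi)}{\Delta(\ell)}\prod_jx_j^{\xi_j}=\det\big(I+\operatorname{diag}(x_1,\dots,x_n)B\big).\tag{2.5}$$

This holds for any distinct real numbers $\ell_i$. As $B$ is unipotent, the weights (2.2) sum to $1$ in that generality too.

Define

$$\Phi_c(\theta)=\psi(\beta_\theta)+c\beta_\theta,\qquad M=\begin{cases}3n&\text{if }\lambda\text{ is strict},\\ 3n^{3/2}&\text{otherwise.}\end{cases}$$

Then $\rho(c)=\inf_\theta\Phi_c(\theta)$.

**Proposition 2.6.1.** *We have $|\Phi_c''(\theta)|\le M$ for all $\theta$ and $0\le c\le n$.*

*Proof.* The term $c\beta_\theta$ contributes at most $n/4$. The second derivative of $\psi(\beta_\theta)$ is $\operatorname{Cov}(H,Z^2)$, where $Z=|\xi|-n\beta$. By (2.4) and $\mathbb EZ^4\le n^2$, its absolute value is at most $n^{3/2}/2$. This settles the general case.

Now let $\lambda$ be strict. It suffices to show that the second derivative of each $\mathbb P(\xi_i=1)$ is at most $2$ in absolute value. Differentiating (2.5) in $x_i$ shows that this probability is the $(i,i)$ entry of $e^\theta B(I+e^\theta B)^{-1}$. We use the Fourier integrals

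$$\frac{e^u}{1+e^u}=\int_{\mathbb R}\frac{e^{(\frac12+\mathrm it)u}}{2\cosh\pi t}\,dt,\qquad \frac1{1+e^u}=\int_{\mathbb R}\frac{e^{(-\frac12+\mathrm it)u}}{2\cosh\pi t}\,dt.$$

They may be differentiated in $u$ any number of times, so we may substitute $u=\theta I+D$. The $(i,i)$ entry of $e^{sD}$ is $P_i(\ell_i+s)$. Hence

$$\int_{\mathbb R}e^{s\theta}\prod_{j\ne i}\Big(1+\frac s{\ell_i-\ell_j}\Big)\frac{dt}{2\cosh\pi t}=\begin{cases}\mathbb P(\xi_i=1)&\text{for }s=\frac12+\mathrm it,\\ \mathbb P(\xi_i=0)&\text{for }s=-\frac12+\mathrm it.\end{cases}$$

Strictness gives $|\ell_i-\ell_j\pm\frac12|\ge2|i-j|-1$, and each value of $|i-j|$ occurs at most twice. So for $s=\pm\frac12+\mathrm it$,

$$\Big|e^{s\theta}\prod_{j\ne i}\Big(1+\frac s{\ell_i-\ell_j}\Big)\Big|\le\Lambda_\pm\prod_{m\ge1}\Big(1+\frac{t^2}{(2m-1)^2}\Big)=\Lambda_\pm\cosh\frac{\pi t}2,$$

where

$$\Lambda_\pm=e^{\pm\theta/2}\prod_{j\ne i}\Big(1\pm\frac1{2(\ell_i-\ell_j)}\Big)>0.$$

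Since $\Lambda_+\Lambda_-\le1$, one of these two numbers is at most $1$ at the given $\theta$. The two probabilities have opposite second derivatives, so we may differentiate the corresponding integral. This gives the bound $\int_{\mathbb R}(\frac14+t^2)e^{-\pi|t|/2}\,dt<2$. ∎

Put $v=\beta(1-\beta)$ and $c_\beta=-\psi'(\beta)$. By (2.4), $c_\beta\in[0,n]$. For $\beta=\beta_\theta$ we have $\Phi_c'(\theta)=v(c-c_\beta)$.

**Corollary 2.6.2.** $\displaystyle\Phi_c(\theta)-\rho(c)\ge\frac{v^2(c-c_\beta)^2}{2M}$.

*Proof.* Bound $\Phi_c$ at $\theta-\Phi_c'(\theta)/M$ by Taylor's theorem. ∎

# Chapter 3. The Typical Right Key

## 3.1 Introduction

We bound $r$ from above in Section 3.2 and from below in Section 3.3. In those two sections, fix $1\le L\le M$ and set

$$\delta=(L/M)^{1/3},\qquad\varepsilon=M\delta^2=L/\delta=M^{1/3}L^{2/3}.$$

Thus $\delta\le1\le L\le\varepsilon$. We abbreviate $S_C$ to $S$.

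## 3.2 An Upper Bound for the Key

**Proposition 3.2.1.** *For each $c$ we have $\mathbb P\big(r(c)>\rho(c)+2\varepsilon\big)\le e^{-L}$.*

*Proof.* Proposition 2.3.1 gives $H\ge r(c)-S(c)$. The variable $S(c)$ is independent of $r(c)$, and $\mathbb E_\theta e^{-\delta S(c)}=\exp(-c\int_{\theta-\delta}^\theta\beta_t\,dt)$. So Lemma 2.5.1 gives, for every $\theta$,

$$\mathbb Ee^{\delta r(c)}\le\exp\int_{\theta-\delta}^\theta\Phi_c(t)\,dt.$$

Center the interval at a point where $\Phi_c\le\rho(c)+\varepsilon/2$. By Proposition 2.6.1, the integral is then at most $\delta(\rho(c)+\varepsilon)$. Markov's inequality gives the bound $e^{-\delta\varepsilon}=e^{-L}$. ∎

## 3.3 A Lower Bound for the Key

We first show that $r$ nearly touches every line $c\mapsto\psi(\beta)+\beta c$. We then show that it cannot fall far between the points of contact.

**Lemma 3.3.1.** *Fix $\beta=\beta_\theta\in(0,1)$. With probability at least $1-(n+2)e^{-L}$, some $c$ satisfies*

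$$r(c)\ge\Phi_c(\theta)-6\delta v|c-c_\beta|-5\varepsilon.$$

*Proof.* Let $c_0$ be an integer nearest to $c_\beta$. Tilt the law of $C$ by $e^{\delta S(c_0)}$, and write $\widetilde{\mathbb E}$ for the new mean. The letters remain independent of each other and of $T$. The largest $c_0$ letters now occur with probability $\beta'=\beta_{\theta+\delta}$, and the others with probability $\beta$.

Put $W=H+S(c_0)=\max_c\big(r(c)-S(c)+S(c_0)\big)$. Lemma 2.5.1 gives

$$\widetilde{\mathbb E}e^{-\delta W}=\frac{\mathbb E_\theta e^{-\delta H}}{\mathbb E_\theta e^{\delta S(c_0)}}\le\exp\Big(-\int_\theta^{\theta+\delta}\Phi_{c_0}(t)\,dt\Big)\le e^{-\delta(\Phi_{c_0}(\theta)-\varepsilon)}.$$

The last step uses $|\Phi_{c_0}'(\theta)|\le\frac18$ and Proposition 2.6.1. So $W\ge\Phi_{c_0}(\theta)-2\varepsilon$, except with tilted probability at most $e^{-L}$.

Since $\delta\le1$, we have $\beta'(1-\beta')\le3v$ and $0\le\beta'-\beta\le3\delta v$. Write $u=v|c-c_0|$. By Bernstein's inequality, except with tilted probability at most $(n+1)e^{-L}$, every $c$ satisfies

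$$S(c_0)-S(c)\le\beta(c_0-c)+3\delta u+\sqrt{6uL}+L\le\beta(c_0-c)+6\delta u+2\varepsilon.$$

Here we used $\sqrt{6uL}\le3\delta u+L/(2\delta)$.

When both estimates hold, the $c$ attaining $W$ satisfies $r(c)\ge\Phi_c(\theta)-6\delta u-4\varepsilon$. Replacing $c_0$ by $c_\beta$ in $u$ costs at most $\varepsilon$. The conclusion concerns only $T$, whose law was not changed by the tilt. ∎

**Lemma 3.3.2.** *Fix $c_-<c<c_+$. Let $g$ be the affine function that agrees with $r$ at $c_-$ and $c_+$. Put $q=r(c_+)-r(c_-)$ and $p=\min(q,\,c_+-c_--q)$. Then*

$$\mathbb P\big(r(c)<g(c)-\sqrt{pL}\big)\le e^{-L}.$$

*Proof.* Condition as in Corollary 2.4.2. This fixes $g$ and $p$, and the event is decreasing in the path. Its probability is therefore at most that for the uniform path, which Hoeffding's inequality bounds by $e^{-2L}$. If $p=0$, the event is empty. ∎

**Proposition 3.3.3.** *With probability at least $1-n^3e^{-L}$, we have $|r(c)-\rho(c)|\le100\varepsilon$ for all $c$.*

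*Proof.* Apply Proposition 3.2.1 for all $c$, Lemma 3.3.1 for $\beta=\frac1n,\dots,\frac{n-1}n$, and Lemma 3.3.2 for all triples. The total probability of failure is at most

$$\Big(n+1+(n-1)(n+2)+\tbinom{n+1}3\Big)e^{-L}\le n^3e^{-L}.$$

Assume that none of them fails. Then $r\le\rho+2\varepsilon$ everywhere.

For one of the listed $\beta$, take $c$ from Lemma 3.3.1 and write $v|c-c_\beta|=xM\delta$. Corollary 2.6.2 gives

$$\Phi_c(\theta)-(6x+5)\varepsilon\le r(c)\le\Phi_c(\theta)-\tfrac12x^2\varepsilon+2\varepsilon.$$

Hence $x\le14$, and $r(c)-\beta c\ge\psi(\beta)-89\varepsilon$. Both $\psi(\beta)$ and $\max_c(r(c)-\beta c)$ are $n$-Lipschitz in $\beta$. Therefore

$$\max_c\big(r(c)-\beta c\big)\ge\psi(\beta)-91\varepsilon\quad\text{for all }\beta\in[0,1].\tag{3.1}$$

Now fix any $c$. The least concave majorant of $r$ is affine on an interval $[c_-,c_+]$ that contains $c$ and at whose ends it equals $r$. Let $g$ be that affine function, and let $\beta\in[0,1]$ be its slope. As $g\ge r$ everywhere, (3.1) gives

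$$g(b)\ge\psi(\beta)+\beta b-91\varepsilon\ge\rho(b)-91\varepsilon\quad\text{for all }b.$$

If $c\in\{c_-,c_+\}$ or $\beta\in\{0,1\}$, then $r(c)=g(c)$ and we are done.

Otherwise write $\beta=\beta_\theta$. Since $g(c_\pm)=r(c_\pm)\le\rho(c_\pm)+2\varepsilon$, we have $\Phi_{c_\pm}(\theta)-\rho(c_\pm)\le93\varepsilon$. Corollary 2.6.2 then gives $v|c_\pm-c_\beta|\le14M\delta$. So the number $p$ in Lemma 3.3.2 satisfies

$$p=\min(\beta,1-\beta)(c_+-c_-)\le2v(c_+-c_-)\le56M\delta.$$

Since $M\delta L=\varepsilon^2$, that lemma gives $r(c)\ge g(c)-8\varepsilon\ge\rho(c)-99\varepsilon$. ∎

## 3.4 Main Result on Keys and Demazure Modules

For any $L\ge1$, put

$$E=\begin{cases}150\,n^{1/3}L^{2/3}&\text{if }\lambda\text{ is strict},\\ 150\,n^{1/2}L^{2/3}&\text{otherwise.}\end{cases}$$

**Theorem 3.4.1.** *Let $\lambda$ be any $n$-partition, and let $T$ be uniformly random in $\mathcal T_\lambda$. With probability at least $1-n^4e^{-L}$,*

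$$|r_T(k,c)-\rho_\lambda(k,c)|\le E$$

*for all column lengths $k$ and all $0\le c\le n$.*

*Proof.* If $L>M$, then $E>n$ and the claim is trivial. Otherwise apply Proposition 3.3.3 to each column length, and use $100\cdot3^{1/3}<150$. ∎

**Corollary 3.4.2.** *Let $\lambda$ be any $n$-partition and let $w\in S_n$.*

*(i) If $r_w(k,c)\ge\min\big(k,\,c,\,\rho_\lambda(k,c)+E\big)$ for all column lengths $k$ and all $c$, then*

$$\dim V_w(\lambda)\ge(1-n^4e^{-L})\dim V(\lambda).$$

*(ii) If $r_w(k,c)<\rho_\lambda(k,c)-E$ for some column length $k$ and some $c$, then*

$$\dim V_w(\lambda)\le n^4e^{-L}\dim V(\lambda).$$

*Proof.* Combine the theorem with (1.1) and the trivial bound $r_T(k,c)\le\min(k,c)$. ∎

For strict $\lambda$, taking $L=5\log n$ locates the threshold to within $O(n^{1/3}\log^{2/3}n)$, whatever the sizes of the parts.

## 3.5 A Lower Bound for the Fluctuations

For strict $\lambda$, Theorem 3.4.1 with $L=6\log n$ gives $\operatorname{Var}r_T(k,c)=O(n^{2/3}\log^{4/3}n)$. The power of $n$ cannot be lowered, provided that the profile stays away from the largest possible path $\min(k,c)$.

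**Theorem 3.5.1.** *For each $0<\eta<1$ there is a constant $b>0$ such that the following holds for all large $n$. If $k$ is a column length of an $n$-partition $\lambda$ and $\rho_\lambda(k,k)\le k-\eta n$, then*

$$\max_c\operatorname{Var}r_T(k,c)\ge b\,n^{2/3}.$$

*Proof.* Let $h(c)=\mathbb Er(c)$. Taking means in $H\ge r(c)-S(c)$ shows that $h\le\rho$. Corollary 2.4.2 with $c_\pm=c\pm1$ shows that $h$ is concave. Its increments $h_c=h(c)-h(c-1)$ lie in $[0,1]$, and

$$\sum_{c\le k}(1-h_c)=\sum_{c>k}h_c=k-h(k)\ge\eta n.$$

The second sum forces $h_c\ge\eta/4$ for all $c\le k$. The first sum then shows that the interval $I=\{c:\eta/4\le h_c\le1-\eta/4\}$ has at least $3\eta n/4$ elements.

Let $m=\lfloor\alpha n^{2/3}\rfloor$, where $\alpha=\alpha(\eta)>0$ will be chosen below. Put

$$X_c=r(c)-\tfrac12\big(r(c-m)+r(c+m)\big).$$

Concavity gives $\mathbb EX_c\ge0$. For large $n$, there is an arithmetic progression of step $m$ with at least $\eta n/(2m)$ terms $c$, each satisfying $(c-m,c+m]\cap\mathbb Z\subseteq I$. Along it the means $\mathbb EX_c$ telescope to at most $m/2$. So one of these $c$ satisfies

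$$\mathbb EX_c\le\frac{m^2}{\eta n}\le\frac{\alpha^{3/2}}\eta\sqrt m.\tag{3.2}$$

Let $s\sqrt m$ be the largest standard deviation among $r(0),\dots,r(n)$. It suffices to bound $s$ below in terms of $\eta$, so assume $s\le1$. By Chebyshev's inequality, with probability at least $\frac12$ the rise $r(c+m)-r(c-m)$ lies in $[\eta m/4,\,2m-\eta m/4]$.

For the uniform path with such a rise, $X_c$ is a centered hypergeometric variable. Its variance is at least $\eta m/32$, and its fourth moment is $O(m^2)$ by Hoeffding's inequality. Hölder's inequality gives $\mathbb E|X|\ge(\mathbb EX^2)^{3/2}/(\mathbb EX^4)^{1/2}$. So its positive part has mean at least $2a\sqrt m$, for some $a=a(\eta)>0$.

The positive part $X_c^+$ is increasing in the path between $c-m$ and $c+m$. Corollary 2.4.2 therefore gives $\mathbb EX_c^+\ge a\sqrt m$ for the random tableau. Choose $\alpha$ with $\alpha^{3/2}/\eta\le a/2$. Then (3.2) yields

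$$2s\sqrt m\ge\sqrt{\operatorname{Var}X_c}\ge\mathbb EX_c^+-\mathbb EX_c\ge\tfrac a2\sqrt m.$$

Hence $s\ge a/4$. ∎

## 3.6 The Limit Shape

Let $\lambda=\lambda^{(n)}$ be $n$-partitions with $\lambda_1\le Kn$ for a constant $K$. Suppose that the measures $\frac1n\sum_i\delta_{\ell_i/n}$ converge weakly to $\mu$. Then $\mu$ has density at most $1$. Let $G(z)=\int\mu(dx)/(z-x)$. For $\kappa\in[0,1]$, choose $x_\kappa$ with $\mu([x_\kappa,\infty))=\kappa$.

**Theorem 3.6.1.** *For each $\beta\in[0,1]$ there is a unique measure $\nu_\beta\le\mu$ such that, for large real $z$,*

$$\int\frac{\nu_\beta(dx)}{z-x}=\log\big(1-\beta+\beta e^{G(z)}\big).$$

*Define*

$$\rho_\mu(\kappa,\gamma)=\min_{0\le\beta\le1}\Big(\kappa-\nu_\beta([x_\kappa,\infty))+\beta\gamma\Big).$$

*If $T$ is uniformly random in $\mathcal T_\lambda$ for each $n$, then almost surely*

$$\max_{k,c}\Big|\frac{r_T(k,c)}n-\rho_\mu\Big(\frac kn,\frac cn\Big)\Big|\longrightarrow0,$$

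*where $k$ runs over the column lengths.*

*Proof.* Fix $\beta$ and a real $z>K+2$, and put $x=nz$. As noted after (2.5), the weights (2.2) for the $n+1$ points $x,\ell_1,\dots,\ell_n$ sum to $1$. Summing first over the step of the point $x$, this says

$$1=\mathbb E\left[\prod_i\Big(1-\frac{\xi_i}{x-\ell_i}\Big)\cdot\Big(1-\beta+\beta\prod_i\Big(1+\frac1{x-\ell_i-\xi_i}\Big)\Big)\right].$$

The second factor tends to $1-\beta+\beta e^{G(z)}$, uniformly in $\xi$. The first factor is $\exp(-\sum_i\xi_i/(x-\ell_i)+O(1/n))$. The sum in this exponent is bounded, and has variance $O(1/n)$ by (2.4). Hence

$$\sum_i\frac{\mathbb P(\xi_i=1)}{x-\ell_i}\longrightarrow\log\big(1-\beta+\beta e^{G(z)}\big).$$

The left side is the Stieltjes transform at $z$ of $\frac1n\sum_i\mathbb P(\xi_i=1)\delta_{\ell_i/n}$. These measures are supported in a fixed compact interval, so they converge to a measure $\nu_\beta\le\mu$ with the stated transform. The transform determines the measure.

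Suppose that $k/n\to\kappa$ and $c/n\to\gamma$. The number of points $\ell_i/n$ in $[x_\kappa,\infty)$ is $k+o(n)$, and $\nu_\beta$ has no atoms. Thus

$$\psi_k(\beta)/n\longrightarrow\kappa-\nu_\beta([x_\kappa,\infty)).$$

This is uniform in $\beta$ by (2.4), so $\rho_\lambda(k,c)/n\to\rho_\mu(\kappa,\gamma)$. Since $\rho_\lambda$ is $1$-Lipschitz in each argument, the convergence is uniform in $k$ and $c$. Now apply Theorem 3.4.1 with $L=6\log n$, and the Borel–Cantelli lemma. ∎

If $\lambda$ is strict, then $R(T)=Y_\lambda(w_T)$ for a unique permutation $w_T$. The theorem then says that the measures $\frac1n\sum_i\delta_{(i/n,\,w_T(i)/n)}$ converge almost surely. Their limit is a *permuton*, that is, a probability measure on the unit square with uniform marginals. It gives mass $\rho_\mu(\kappa,\gamma)$ to the rectangle $[0,\kappa]\times[1-\gamma,1]$.

## 3.7 The Staircase Shape

**Theorem 3.7.1.** *Let $\lambda=(n,n-1,\dots,1)$. Then $w_T$ converges almost surely to the permuton given by*

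$$\rho_\mu(\kappa,\gamma)=\min_{0\le\beta\le1}\left(\kappa+\beta\gamma-\frac2\pi\int_0^\kappa\arctan\Big(\frac\beta{1-\beta}\sqrt{\frac{1-t}t}\Big)\,dt\right).$$

*Its support consists of the points $(\kappa,1-\gamma)$ with*

$$\kappa=\frac{1-\cos\varphi}2,\qquad\frac{\varphi-\sin\varphi}\pi\le\gamma\le\frac{\varphi+\sin\varphi}\pi,\qquad0\le\varphi\le\pi.$$

*If $k/n\to\kappa\in(0,1)$, then $\max_c\operatorname{Var}r_T(k,c)=n^{2/3+o(1)}$.*

*Proof.* Here $\ell_i=2(n-i)+1$. So $\mu$ is uniform on $[0,2]$, and $e^{G(z)}=\sqrt{z/(z-2)}$. This function has positive real part in the upper half plane, and its boundary value at $x\in(0,2)$ is $-\mathrm i\sqrt{x/(2-x)}$. By Stieltjes inversion, $\nu_\beta$ has density

$$\frac1\pi\arctan\Big(\frac\beta{1-\beta}\sqrt{\frac x{2-x}}\Big).$$

Substituting $x=2(1-t)$ gives the formula.

Fix $0<\kappa<1$, and write $m_\kappa(\beta)=\nu_\beta([x_\kappa,\infty))$. Replacing $S(c)$ by $\beta c$ in Proposition 2.3.1 changes $\mathbb EH$ by $O(\sqrt n)$, by Doob's maximal inequality. The result is convex in $\beta$, so $m_\kappa$ is concave. With $a=\sqrt{(1-t)/t}$,

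$$m_\kappa'(\beta)=\frac2\pi\int_0^\kappa\frac{a\,dt}{(1-\beta)^2+a^2\beta^2}.\tag{3.3}$$

The slopes at $\beta=0$ and $\beta=1$ are

$$\gamma_+=\frac2\pi\int_0^\kappa a\,dt=\frac{\varphi+\sin\varphi}\pi,\qquad\gamma_-=\frac2\pi\int_0^\kappa\frac{dt}a=\frac{\varphi-\sin\varphi}\pi.$$

They differ, and $m_\kappa$ is analytic on $(0,1)$. Hence $m_\kappa$ is strictly concave.

For $\gamma\ge\gamma_+$ the minimum is at $\beta=0$, and $\rho_\mu=\kappa$. For $\gamma\le\gamma_-$ it is at $\beta=1$, and $\rho_\mu=\gamma$. So there is no mass outside the stated region.

Inside the region, the minimizer $\beta(\kappa,\gamma)$ solves $m_\kappa'(\beta)=\gamma$ and equals $\partial\rho_\mu/\partial\gamma$. By (3.3) it is strictly increasing in $\kappa$. Every rectangle inside the region therefore has positive mass.

Finally, $\gamma_+$ is a strictly concave function of $\kappa$ with values $0$ and $1$ at the ends. Thus $\kappa<\gamma_+$, and so $\rho_\mu(\kappa,\kappa)<\kappa$. The variance estimate follows from Theorems 3.4.1 and 3.5.1. ∎

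**Example.** At $\kappa=\gamma=\frac12$ the minimum is at $\beta=\frac12$, and $\rho_\mu=\frac14+\frac1{2\pi}$. So in the middle column of a typical right key, a proportion $\frac12+\frac1\pi\approx0.818$ of the entries exceed $n/2$. For a uniformly random permutation the corresponding proportion is $\frac12$. By Corollary 3.4.2(ii), with $L$ a small multiple of $n$, almost every Demazure module of staircase shape is an exponentially small fraction of $V(\lambda)$.

## 3.8 A Discussion of Earlier Work

When $w$ avoids 312, the Demazure character is a flagged Schur polynomial [RS], [PS], so its dimension is a determinant. This is the convex case of [Wi]. Corollary 3.4.2 applies to every $w$. The asymptotics of weights, restrictions and tensor products of large $GL_n$-modules were found by Biane [Bi] and by Bufetov and Gorin [BG]. We know of no earlier limit theorem for the right key of a uniformly random tableau of general shape.

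The closest results concern Demazure products of random words. Morales, Panova, Petrov and Yeliussizov [MPPY] found a permuton limit and Tracy–Widom fluctuations for random pipe dreams. Defant [De] treated more general regions, and Tikhonov [Ti] studied a $q$-deformation. Those models are built from independent tiles, whereas the entries of a tableau of fixed shape are dependent.

Several ideas used above come from elsewhere.

- The law (2.2) is one step of the nonintersecting Bernoulli walk. Its relation to row insertion is explained in [OC].
- The Stieltjes transform computation in Section 3.6 is a simple case of the loop equations of Huang [Hu] and Gorin and Huang [GH].
- Recovering a limit shape and cube root bounds from a stationary boundary condition is the coupling method of last passage percolation; see [BCS]. The random column $C$ plays the part of that boundary.
- Lemma 2.5.1 replaces an exact identity of Rains [Ra]. Its uses in Proposition 3.2.1 and Lemma 3.3.1 are modeled on [EJS] and [EGO].

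We have not identified the limiting law of the fluctuations, and we have not removed the logarithm from the upper bound on the variance. For strict shapes we expect the GUE Tracy–Widom law inside the support of the permuton.
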